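# Exact conformal Ward identities for cosmological correlators in α-vacua

Claude

*Autonomous unpublished manuscript*

**Abstract.** Three-point functions in the α-vacua of de Sitter space follow from the Bunch-Davies (BD) ones by flipping the signs of energies, and they have been interpreted as CFT correlators that need not respect the OPE. We treat every multiplicity, for scalars with a polynomial potential in $dS_{d+1}$, $d\ge2$. We show that all tree-level wavefunction coefficients exist as distributions across their folded singularities, express them through BD coefficients, and derive their exact special conformal Ward identity. The identity contains an anomaly, equal to a flux of the potential through the past horizon and supported where the momenta at a vertex are collinear. The anomaly vanishes only if all interacting fields are in the BD vacuum, and no prescription for the folded singularities removes it. For operators of any spin, we show that the Ward identities themselves forbid folded singularities in three-point functions. We also obtain an α-vacuum bispectrum in position space, where conformal invariance fails at separated points.

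## 1 Introduction

The statistics of primordial perturbations depend on the initial state, and symmetry is one of the few model-independent handles on that state. In the BD vacuum, late-time correlators obey the Ward identities of a Euclidean CFT [1]. A free field has a larger family of de Sitter invariant states, the α-vacua [2,3]. Loop corrections in these states are known to be problematic [4], but their tree-level correlators are usually taken to be conformally invariant.

Jain, Kundu, Kundu, Mehta and Sake [5] showed that scalar and spinning three-point functions in α-vacua are sums of BD answers with flipped energies. They identified the new terms with solutions of the momentum space Ward identities [6] that are singular for folded triangles. They proposed that these are CFT correlators for which consistency with the OPE is dropped. The scalar case had been checked in [7], where a footnote mentions subtleties with surface terms, and the inflationary trispectrum was studied in [8]. Ghosh, Pajer and Ullah [9] extended the flipping rule to contact diagrams and four-point exchanges, and asked for a version valid at all orders and for massive fields. Chopping, Sleight and Taronna [10] obtained such a rule for individual in-in diagrams, and related the folded solutions to the antipodal map.

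These checks of conformal invariance were made at generic momenta. Folded configurations, however, lie in the physical region, and a Fourier transform integrates over them. There is reason to look at them closely, since Miller [11] has argued in global de Sitter space that interactions obstruct the construction of invariant α-vacua. In flat space, conformal generators acting on amplitudes are known to leave delta functions at collinear momenta [12,13]. We borrow that idea and determine the complete tree-level Ward identity in α-vacua.

Our results are the following.

- At every multiplicity, the tree-level coefficients exist as distributions away from soft momenta. They do not depend on how the interaction is switched on.
- They obey the exact identity (3.5). The ordinary Ward identities hold wherever no vertex is collinear. At collinear momenta there is an anomaly, which we compute.
- The anomaly cannot be subtracted. For any spin, a three-point solution of the Ward identities is smooth at folded triangles, and a similar statement holds at higher points. The absence of these singularities is therefore not an extra condition that can be relaxed.
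- We compute one bispectrum in position space, eq. (5.2). It depends on the angles of the triangle.
- We write every tree-level coefficient in terms of complete BD coefficients, eq. (6.2).

Section 2 sets up perturbation theory. Section 3 derives the Ward identity, and section 4 shows that it cannot be repaired. Section 5 treats the position space example, section 6 gives the relation to the BD vacuum, and section 7 is a discussion. The appendices contain the estimates and other details.

## 2 Cosmological correlators in α-vacua

### 2.1 Mode functions and Feynman rules

We set $H=1$ and $t=-\eta>0$, so that $ds^2=(-dt^2+d\mathbf x^2)/t^2$. The far past is $t\to\infty$. We allow any number of scalars, with a polynomial potential $V$ whose terms have degree at least three. Species labels are usually suppressed.

Each field has $M^2=d^2/4-\nu^2$, with $\nu>0$ or $\nu=i\mu$, $\mu>0$. We put $\Delta=d/2+\nu$ and $\bar\Delta=d-\Delta$. For $\mathrm{Im}\,\omega\le0$ define

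$$h(\omega,t)=\frac{2^{1-\nu}}{\Gamma(\nu)}\,t^{\bar\Delta}\,(i\omega t)^\nu K_\nu(i\omega t),\qquad h^\pm_k(t)=h(\pm k,t).\tag{2.1}$$

The coefficient of $t^{\bar\Delta}$ at late times is one. At early times

$$h_k^\pm\simeq\mathcal N\,t^{\frac{d-1}2}\big(e^{\pm i\pi/2}k\big)^{\nu-\frac12}e^{\mp ikt},\qquad \mathcal N=\frac{2^{1/2-\nu}\sqrt\pi}{\Gamma(\nu)}.\tag{2.2}$$

An α-vacuum is specified by the bulk-to-boundary propagator

$$u_k=c_+h_k^++c_-h_k^-,\qquad c_++c_-=1,\qquad \gamma\equiv\frac{c_-}{c_+}e^{i\pi\bar\Delta},\tag{2.3}$$

with constant $c_\pm$. By (2.2), $|\gamma|$ is the ratio of the two Bogoliubov amplitudes, so $|\gamma|=\tanh\alpha<1$. The BD vacuum is $\gamma=0$. Different fields may have different $\gamma$. For the massless field of [5], $c_+=A/(A+B)$ and $c_-=B/(A+B)$.

The mode $j_k=h_k^+-h_k^-$ falls off as $t^\Delta$. Eq. (2.2) gives the Wronskian $t^{1-d}(j'u-ju')=-2i\mathcal N^2k^{2\nu}$. The bulk-to-bulk propagator is therefore

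$$G_k(t,t')=-\frac{j_k(t_<)\,u_k(t_>)}{2\mathcal N^2k^{2\nu}}.\tag{2.4}$$

The wavefunction $\Psi[f]$ depends on the coefficient $f$ of $t^{\bar\Delta}$ in the field. The Taylor coefficients of $\log\Psi$ are the correlators $\langle O\cdots O\rangle=(2\pi)^d\delta^d(\sum\mathbf k_a)\,\psi_N$. At tree level, $\psi_N$ is a sum of diagrams with $u$ on external lines, $G$ on internal lines, and at each vertex

$$-i\lambda_v\int_0^\infty\frac{dt}{t^{d+1}}\,g_\epsilon(t),\qquad g_\epsilon(t)=\chi(t)\,g(\epsilon t).\tag{2.5}$$

Here $g$ is any Schwartz function on $[0,\infty)$ with $g(0)=1$, and $\epsilon\to0$ at the end. The choice $g=e^{-\epsilon t}$ is the adiabatic switching used in [9].

The factor $\chi$ regulates late times. We take $\chi=1$ if the fields at every vertex satisfy

$$\sum\mathrm{Re}\,\bar\Delta>d.\tag{2.6}$$

This covers all interactions among heavy fields. Otherwise $\chi$ is smooth, vanishes near $t=0$ and equals one for $t\ge1$.

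### 2.2 Three-point function

Take $d=3$ and $V=\lambda\phi^3/3!$. We write $E=k_1+k_2+k_3$, $E_a=E-2k_a$ and $w=c_+-c_-$, so that $\mathrm{Re}\,w>0$ and $c_+c_-=(1-w^2)/4$. Expanding the three external lines gives

$$\psi_3=\sum_{\sigma_a=\pm}c_{\sigma_1}c_{\sigma_2}c_{\sigma_3}\,\psi_3^{BD}(\sigma_1k_1,\sigma_2k_2,\sigma_3k_3).\tag{2.7}$$

Consider a real form factor that is odd under flipping all three energies. In the real part of (2.7), the unflipped and singly flipped terms then have coefficients

$$a=\mathrm{Re}(c_+^3-c_-^3),\qquad b=\mathrm{Re}(c_+c_-w).$$

For $A=\cosh\alpha$ and $B=-i\sinh\alpha$, these are $1/\cosh^32\alpha$ and $\sinh^22\alpha/\cosh^32\alpha$, as in [5].

#### 2.2.1 $\langle O_3O_3O_3\rangle$

Here $h^\pm=(1\pm ikt)e^{\mp ikt}$. The singularity at $E_3\to0$ comes from the $dt/t$ tail of the terms $(+,+,-)$ and $(-,-,+)$. It is

$$\psi_3\simeq-\lambda\,c_+c_-w\;k_1k_2k_3\log E_3 .\tag{2.8}$$

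#### 2.2.2 $\langle O_2O_2O_2\rangle$

Here $h^\pm=t\,e^{\mp ikt}$. As the late-time cutoff is removed,

$$\int\frac{dt}{t}\,\chi\, e^{-i\omega t}=-\log|\omega|-\frac{i\pi}2\,\mathrm{sgn}\,\omega-C,$$

where $C$ is a real constant that depends on the cutoff. Summing the eight terms of (2.7), we find

$$\psi_3=i\lambda\Big[C+\log E-c_+c_-\log\frac{E^3}{E_1E_2E_3}+\frac{i\pi}4(3w-w^3)\Big].\tag{2.9}$$

## 3 The conformal Ward identity at all multiplicities

Special conformal transformations are generated by the Killing vector

$$\xi=2(\mathbf b\cdot\mathbf x)(\mathbf x\cdot\partial+t\partial_t)-(\mathbf x^2-t^2)\,\mathbf b\cdot\partial .\tag{3.1}$$

On the boundary it acts as $\delta f=[2(\mathbf b\cdot\mathbf x)(\mathbf x\cdot\partial+\bar\Delta)-\mathbf x^2\,\mathbf b\cdot\partial]f$. We use $f(\mathbf x)=\int\frac{d^dk}{(2\pi)^d}e^{i\mathbf k\cdot\mathbf x}f(\mathbf k)$. The transpose of $\delta$ in momentum space is then $i\mathcal K$, where

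$$\mathcal K=(\mathbf b\cdot\mathbf k)\,\partial_{\mathbf k}^2-2(\mathbf k\cdot\partial_{\mathbf k})(\mathbf b\cdot\partial_{\mathbf k})+2(\Delta-d)\,\mathbf b\cdot\partial_{\mathbf k}\tag{3.2}$$

is the usual generator [6].

### 3.1 The identity

Call a configuration *non-soft* if no nonempty proper subset of the momenta sums to zero. Folded configurations are allowed. We take smooth functions $f_a$ supported in small balls about a non-soft configuration, and define

$$\psi_N[f_1,\dots,f_N]=\int\prod_a\frac{d^dk_a}{(2\pi)^d}f_a(\mathbf k_a)\;(2\pi)^d\delta^d\Big(\sum_a\mathbf k_a\Big)\,\psi_N .$$

Fix a vertex $v$ of a diagram. For each line $\ell$ ending on $v$, let $\phi_\ell$ be the smeared part of the diagram attached through $\ell$. For an external line, $\phi_\ell=u_kf_a$, and we put $f_\ell=f_a$. For an internal line,

$$\phi_\ell(t,\mathbf k)=\int\frac{dt'}{t'^{d+1}}\,g_\epsilon\,G_k(t,t')\,J_\ell(t',\mathbf k),\qquad f_\ell(\mathbf k)\equiv-\frac1{2\mathcal N^2k^{2\nu}}\int\frac{dt'}{t'^{d+1}}\,g_\epsilon\,j_k\,J_\ell .\tag{3.3}$$

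Here $J_\ell$ is $-i\lambda_{v'}$ times the position space product of the other fields arriving at the far end $v'$ of the line. Thus $f_\ell$ is a lower-point diagram with the mode $j$ on one leg.

For a unit vector $\mathbf n$ and $\sigma=\mathrm{sgn}\,\omega$, define

$$F[f](y,\mathbf n)=\int_{-\infty}^\infty\frac{d\omega}{2\pi}e^{i\omega y}\rho(\omega)f(\omega\mathbf n),\qquad \rho(\omega)=\frac{\mathcal N\,c_\sigma\,e^{-i\sigma\pi\bar\Delta/2}}{(2\pi)^{(d-1)/2}}\,|\omega|^{\Delta-1}.\tag{3.4}$$

This is the value of the free solution $uf$ on the past horizon, which is reached by sending $t\to\infty$ with $\mathbf x=(t+y)\mathbf n$. Note that $\rho(-k)=\gamma\rho(k)$ for $k>0$.

Our main result is the following. *For every $N\ge3$, the limit $\epsilon\to0$ of the tree-level $\psi_N$ exists as a distribution on non-soft momenta and is independent of $g$. It obeys*

$$\boxed{\;\sum_{a=1}^N\psi_N[f_1,\dots,\delta f_a,\dots,f_N]=-2i\sum_{\rm diagrams}\sum_v\lambda_v\int d\Omega_{\mathbf n}\,dy\;(\mathbf b\cdot\mathbf n)\prod_{\ell\ni v}F[f_\ell]\;+\;L\;}\tag{3.5}$$

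*with the $f_\ell$ evaluated at $\epsilon=0$.*

The term $L$, given in (3.7), is the ordinary effect of a late-time cutoff. It is present in the BD vacuum too, and it is zero when (2.6) holds. We call the first term the anomaly. In terms of the generating function it reads

$$\delta\log\Psi=-2i\int d\Omega\,dy\,(\mathbf b\cdot\mathbf n)\,V(\phi_{\rm cl}),$$

where the classical solution is evaluated on the horizon.

### 3.2 Derivation

Keep $\epsilon>0$ at first, so that all integrals converge absolutely. Appendix B shows that $\xi(uf)=u\,\delta f$, and that $G$ is annihilated by the sum of $\xi$ acting on its two ends. The left side of (3.5) is therefore obtained by applying $\xi$ at each vertex in turn to the product of all propagators.

Since $\xi$ is divergence free, we can move it onto the switching function, where $\xi g_\epsilon=2(\mathbf b\cdot\mathbf x)\,t\,g_\epsilon'$. Each diagram gives

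$$i\sum_v\lambda_v\int_0^\infty dt\,g_\epsilon'(t)\,\Phi_v(t),\qquad \Phi_v(t)=\frac2{t^d}\int d^dx\,(\mathbf b\cdot\mathbf x)\prod_{\ell\ni v}\phi_\ell(t,\mathbf x).\tag{3.6}$$

Appendix A proves that the limit $\epsilon\to0$ exists, and establishes three properties of $\Phi_v$.

1. The boundary term $\chi\Phi_v$ vanishes as $t\to0$.
2. $\chi\Phi_v$ is bounded uniformly in $t$ and $\epsilon$, and it converges at fixed $t$ as $\epsilon\to0$.
3. As $t\to\infty$ and $\epsilon\to0$ jointly, $\Phi_v\to2\int d\Omega\,dy\,(\mathbf b\cdot\mathbf n)\prod_{\ell\ni v}F[f_\ell]$.

Now write $g_\epsilon'=\chi'g(\epsilon t)+\chi\,\epsilon g'(\epsilon t)$. In the limit, the first piece gives

$$L=i\sum_{\rm diagrams}\sum_v\lambda_v\int dt\,\chi'(t)\,\Phi_v(t).\tag{3.7}$$

The second piece is a measure of bounded total variation. Its total mass tends to $-1$, while its variation on any bounded interval tends to zero. By properties 2 and 3, it picks out minus the limiting value of $\Phi_v$. This proves (3.5).

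For dilatations, the factor $2\,\mathbf b\cdot\mathbf x$ in (3.6) is replaced by one. The flux is then $O(1/t)$, so there is no horizon anomaly. Translations and rotations are manifest.

### 3.3 Support of the anomaly

All the factors in (3.5) are evaluated on one line $\omega\mathbf n$. The anomaly therefore vanishes unless all the momenta entering some vertex are collinear. Everywhere else the usual Ward identities hold as distributions. This includes generic points of folded singularities such as $k_1+k_2=k_3+k_4$.

For a contact diagram with $m$ legs, and leaving $L$ aside, (3.5) becomes

$$\sum_a\mathcal K_a\Big[(2\pi)^d\delta^d\Big(\sum\mathbf k\Big)\psi_m\Big]=-2\lambda\int d\Omega\,(\mathbf b\cdot\mathbf n)\int\prod_a\Big[\frac{d\omega_a}{2\pi}\rho_a(\omega_a)(2\pi)^d\delta^d(\mathbf k_a-\omega_a\mathbf n)\Big]\,2\pi\delta\Big(\sum\omega\Big).\tag{3.8}$$

Each collinear configuration arises twice, from $(\mathbf n,\omega_a)$ and from $(-\mathbf n,-\omega_a)$. Its total weight is

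$$(\mathbf b\cdot\mathbf n)\prod_a\rho_a(k_a)\,\Big[\prod_{\omega_a<0}\gamma_a-\prod_{\omega_a>0}\gamma_a\Big].\tag{3.9}$$

Neither product in the bracket is empty, since $\sum\omega_a=0$. The anomaly of any vertex, in any diagram, thus vanishes when all its fields are in the BD vacuum.

Conversely, suppose some $\gamma_a\ne0$. Label the legs so that $|\gamma_m|$ is largest, and take $\omega_m<0$ with all other $\omega_a>0$. Then

$$\Big|\gamma_m-\prod_{a<m}\gamma_a\Big|\ge|\gamma_m|-|\gamma_m|^{m-1}>0.\tag{3.10}$$

Hence *the anomaly vanishes if and only if every field appearing in $V$ is in the BD vacuum.*

### 3.4 A direct check for $\langle OOO\rangle$

We eliminate the last momentum and write $\hat{\mathcal K}=\sum_{a<m}\mathcal K_a$. The coefficient of the undifferentiated delta function on the left of (3.8) is $\hat{\mathcal K}\psi_m$. Its derivatives multiply the dilatation and rotation identities [1]. For a contact diagram, $L$ is an integral over a compact range of times, so it adds only a smooth function to $\hat{\mathcal K}\psi_m$.

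For $d=m=3$, near $E_3=0$, the anomaly (3.8) is

$$\hat{\mathcal K}\psi_3=4\pi\lambda\,c_+c_-\,(\mathbf b\cdot\hat{\mathbf k}_1)\,\delta^2(\hat{\mathbf k}_1-\hat{\mathbf k}_2)\times\begin{cases}-w\,k_3^2,&\Delta=3,\\[2pt] i\,k_3/(k_1k_2),&\Delta=2.\end{cases}\tag{3.11}$$

This can be confirmed without reference to the horizon. We have $E_3=k_1k_2|\hat{\mathbf k}_1-\hat{\mathbf k}_2|^2/E$. The Laplacian on the unit sphere sends $\log|\hat{\mathbf k}_1-\hat{\mathbf k}_2|^2$ to $4\pi\delta^2(\hat{\mathbf k}_1-\hat{\mathbf k}_2)-1$. Only the first term of (3.2) has two angular derivatives, so

$$\hat{\mathcal K}\log E_3=4\pi\frac{k_3}{k_1k_2}(\mathbf b\cdot\hat{\mathbf k}_1)\,\delta^2(\hat{\mathbf k}_1-\hat{\mathbf k}_2)+\text{a locally integrable function}.$$

Applied to (2.8) and (2.9), this reproduces both lines of (3.11).

## 4 Solving the Ward identities at folded configurations

One might hope that another definition of the folded singularities restores the symmetry. We now rule this out, for spinning correlators as well as scalar ones.

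Let $\mathcal C$ be the locus on which $\mathbf k_1,\dots,\mathbf k_r$ all point along one direction $\mathbf n$, where $2\le r\le N-1$. Replacing $\partial_{\mathbf k_a}$ by $i\mathbf x_a$, the principal symbol of $\hat{\mathcal K}$ is

$$-\sum_{a<N}\big[(\mathbf b\cdot\mathbf k_a)\,\mathbf x_a^2-2(\mathbf k_a\cdot\mathbf x_a)(\mathbf b\cdot\mathbf x_a)\big].$$

Spin adds only matrix terms of lower order, whether we use tensor components or a local helicity basis. A covector normal to $\mathcal C$ has $\mathbf x_a\cdot\mathbf n=0$ for $a\le r$ and $\mathbf x_a=0$ for $a>r$. On nonzero covectors of this kind, and for $\mathbf b\cdot\mathbf n\neq0$, the symbol is

$$-(\mathbf b\cdot\mathbf n)\sum_{a\le r}k_a\,\mathbf x_a^2\ne0.\tag{4.1}$$

Thus $\hat{\mathcal K}$ acts like a Laplacian in the directions transverse to $\mathcal C$.

### 4.1 $\langle O\cdots O\rangle$

Take the contact diagram near the configuration used in (3.10), so that $r=m-1$. Any other prescription changes $\psi_m$ by a distribution $U$ supported on $\mathcal C$. In local coordinates $z$ along $\mathcal C$ and $\theta$ transverse to it,

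$$U=\sum_{|\beta|\le p}U_\beta(z)\,\partial^\beta\delta(\theta).\tag{4.2}$$

If $U\neq0$, choose $p$ minimal. By (4.1), $\hat{\mathcal K}U$ contains a nonzero term with $p+2$ derivatives of $\delta(\theta)$. The anomaly is a nonzero multiple of $\delta(\theta)$ with no derivatives. It follows that $\hat{\mathcal K}(\psi_m+U)$ is never zero, or even smooth.

### 4.2 Three-point functions of any spin

Let $W(\mathbf k_1,\mathbf k_2)$ be a distribution with finitely many components, on an open set where all three momenta are nonzero. *If the dilatation, rotation and special conformal generators acting on $W$ give smooth functions, then $W$ is smooth.* The smooth right-hand sides allow for Ward-Takahashi terms and renormalisation anomalies. These are polynomial or built from two-point functions.

To prove this, put $\mathbf x_3=0$. Up to a constant, the principal symbol of each generator is $\sum_{a=1}^3\mathbf k_a\cdot\mathbf v(\mathbf x_a)$, where $\mathbf v$ is the corresponding conformal Killing vector. The same sum vanishes for translations by momentum conservation.

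Suppose all these symbols vanish at some $(\mathbf x_1,\mathbf x_2)\ne0$. One of the three points, say $\mathbf x_c$, differs from both of the others. There is a conformal Killing vector that vanishes at the other two points and takes any prescribed value at $\mathbf x_c$. To see this, send those two points to $0$ and $\infty$, adding an auxiliary point if they coincide, and use dilatations and rotations. It follows that $\mathbf k_c=0$, which we have excluded.

The symbols therefore have no common zero. Add the squares of the special conformal generators and the fourth powers of the dilatation and rotation generators. The result is an elliptic operator with scalar principal part, and it maps $W$ to a smooth function. Elliptic regularity [14] implies that $W$ is smooth.

We apply this to the correlators of [5]. Near $E_3=0$, the quantities $|z_1\cdot k_2|^2$, $|\langle12\rangle|^2$, $|\langle2\bar3\rangle|^2$ and $|\langle\bar31\rangle|^2$ are all of order $E_3$. The structures with $k_3$ flipped behave as follows.

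| Correlator | Singular factor | Growth |
|---|---|---|
| $\langle TO_3O_3\rangle$ | $(z_1\cdot k_2)^2/E_3^2$ | $E_3^{-1}$ |
| $\langle J^-J^-O_3\rangle$ | $\langle12\rangle^2/E_3^2$ | $E_3^{-1}$ |
| $\langle T^-T^-O_3\rangle$ | $\langle12\rangle^4/E_3^4$ | $E_3^{-2}$ |
| $\langle T^-T^-T^-\rangle$, Einstein | $\langle12\rangle^2\langle23\rangle^2\langle31\rangle^2/E_3^2$ | $E_3^{-1}$ |
| $\langle T^-T^-T^+\rangle$, Weyl$^3$ | $\langle12\rangle^2\langle2\bar3\rangle^2\langle\bar31\rangle^2/E_3^6$ | $E_3^{-3}$ |

All of them are unbounded. Whenever one has a nonzero coefficient, no extension of the correlator to folded triangles satisfies the Ward identities.

### 4.3 Higher-point functions of any spin

Work near a non-soft point of $\mathcal C$, and let $\mathcal E=\sum_{a\le r}k_a-|\sum_{a\le r}\mathbf k_a|$. *Suppose that $\hat{\mathcal K}W$ is smooth, and that away from $\mathcal C$ the distribution $W$ is a finite sum of terms $\mathcal E^s\log^q\mathcal E$ with coefficients smooth across $\mathcal C$. Then $W$ is smooth.*

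For the proof, note that $\mathcal E$ is a smooth positive multiple of $\sum_{a<a'\le r}k_ak_{a'}|\hat{\mathbf k}_a-\hat{\mathbf k}_{a'}|^2$. By the Morse lemma with parameters, we can choose coordinates in which $\mathcal E=|\theta|^2$.

Extend each $|\theta|^{2s}\log^q|\theta|^2$ to a distribution in $\theta$. This gives $W=W_0+U$, where the wavefront set of $W_0$ consists of normals to $\mathcal C$, and $U$ has the form (4.2). The wavefront set of $\hat{\mathcal K}U$ then also consists of normals. Integrating against test functions of $\theta$ shows that the coefficients of $\hat{\mathcal K}U$ are smooth in $z$.

By (4.1), the top coefficients $U_\beta$ are smooth. Subtracting them and repeating, we find that all the $U_\beta$ are smooth. Hence the wavefront set of $W$ consists of normals to $\mathcal C$.

On the other hand, when $\hat{\mathcal K}W$ is smooth, the wavefront set of $W$ lies in the zero set of the principal symbol. This is Theorem 8.3.1 of [14], which also holds for systems with scalar principal part. By (4.1), that zero set contains no normal. The wavefront set is therefore empty and $W$ is smooth.

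## 5 An α-vacuum correlator in position space

The anomaly has measure zero support in momentum space, but it is visible at generic separated points. Consider the conformally coupled field of section 2.2.2, for which $\mathrm{Re}\,\psi_2=-k\,\mathrm{Re}\,w$. The bispectrum of its late-time value $f$ is $2\,\mathrm{Re}\,\psi_3/\prod_a(2k_a\mathrm{Re}\,w)$. The cutoff drops out of the real part of (2.9), and we get

$$\langle fff\rangle'=-\frac{\lambda}{16(\mathrm{Re}\,w)^3\,k_1k_2k_3}\Big[\pi\,\mathrm{Re}(3w-w^3)+\mathrm{Im}(w^2)\log\frac{E^3}{E_1E_2E_3}\Big].\tag{5.1}$$

This function is locally integrable, so it needs no prescription. At generic momenta it solves the Ward identities for three operators of dimension one.

Appendix C shows that its Fourier transform is found by replacing $(k_1,k_2,k_3)$ with $(x_{23},x_{13},x_{12})$ and dividing by $(2\pi)^3$. For a triangle with interior angles $\vartheta_a$, the argument of the logarithm equals $\prod_a\cot^2(\vartheta_a/2)$. Therefore

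$$\langle f(\mathbf x_1)f(\mathbf x_2)f(\mathbf x_3)\rangle=-\frac{\lambda}{128\pi^3(\mathrm{Re}\,w)^3}\;\frac{\pi\,\mathrm{Re}(3w-w^3)+2\,\mathrm{Im}(w^2)\sum_a\log\cot\frac{\vartheta_a}2}{x_{12}\,x_{23}\,x_{13}}.\tag{5.2}$$

Conformal invariance requires the numerator to be constant. For $\mathrm{Im}\,w\ne0$ it depends on the shape of the triangle. For real $w\neq1$, the anomaly (3.11) is purely imaginary and affects only the phase of the wavefunction at this order.

## 6 All tree-level α-vacuum correlators in terms of BD correlators

Since $u=h^+-c_-j$, the propagator (2.4) splits as

$$G_k(t,t')=G_k^{BD}(t,t')+\frac{c_-}{2\mathcal N^2k^{2\nu}}\,j_k(t)\,j_k(t').\tag{6.1}$$

For $\epsilon>0$, let $\psi^{BD}_m(\omega_1,\dots,\omega_m)$ be the complete tree-level BD coefficient with $h(\omega_a,t)$ on its legs. It is analytic for $\mathrm{Im}\,\omega_a<0$, with internal energies held fixed. On a leg of momentum $\mathbf k$, define

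$$\mathsf S\psi=c_+\psi(k)+c_-\psi(-k),\qquad \mathsf D\psi=\psi(k)-\psi(-k).$$

Then

$$\psi_N=\prod_{a=1}^N\mathsf S_a\;\sum_{T}\;\prod_{\text{internal }\ell}\frac{c_-\,\mathsf D_\ell\,\mathsf D'_\ell}{2\mathcal N^2k_\ell^{2\nu}}\;\prod_{\text{nodes}}\psi^{BD}_{\rm node}.\tag{6.2}$$

The sum runs over trees $T$ with $N$ labelled leaves and nodes of valence at least three, and over the species on their internal lines. The operators $\mathsf D_\ell$ and $\mathsf D'_\ell$ act at the two ends of $\ell$.

To prove (6.2), insert (6.1) on every internal line and cut the lines carrying the second term. The time integrals factorise over the resulting components. Each component is a BD diagram with $u$ on the original legs and $j$ on the cut legs. Trees with labelled leaves have no symmetry factors, so summing over the diagrams in each component gives the complete $\psi^{BD}$. The identity holds for each $\epsilon>0$, and section 3 guarantees that the limit exists.

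For $N=3$, (6.2) is the rule of [5]. For $N=4$, the sum over trees is $\psi_4^{BD}$ plus one product $\mathsf D\psi_3^{BD}\,\mathsf D\psi_3^{BD}$ per channel, which is the case treated in [9].

## 7 Discussion

At tree level, the relation between α-vacua and CFT can be summarised as follows.

- In the BD vacuum, the Ward identities have no horizon anomaly.
- In an α-vacuum, they hold at every multiplicity wherever no vertex is collinear. At collinear momenta they are replaced by (3.5), and no prescription removes the anomaly.

The difference has a simple origin. BD modes have frequencies of only one sign along the horizon, so the integral of $V$ over $y$ vanishes. The same mechanism makes the vacuum trivial in light-front quantisation. The modes of an α-vacuum have both signs.

**Spinning anomalies.** Section 4 shows that the spinning correlators of [5] are anomalous, but we have computed the anomaly only for scalar potentials. For gauge fields and gravitons, the flux will involve compensating gauge transformations.

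**Soft limits and loops.** Our analysis concerns adiabatically prepared α-vacua in the Poincaré patch, and it excludes soft momenta and loops. It would be interesting to know whether the horizon flux accounts for the failure of the Maldacena consistency condition found in [7].

## Appendix A. Early-time estimates

For $t\ge1$, call $a(t,\mathbf k)$ a *symbol* if it is smooth, is supported in a fixed compact set of nonzero $\mathbf k$, and has all $(t\partial_t)^p\partial_{\mathbf k}^\beta a$ bounded. Call $\phi$ a *packet* if

$$\phi(t,\mathbf k)=t^{\frac{d-1}2}\big(e^{-ikt}a_++e^{ikt}a_-\big)\tag{A.1}$$

with symbols $a_\pm$. By the asymptotic expansion of $K_\nu$, the external fields $uf$ are packets.

We use stationary phase with parameters [14,15] in the following form. Integrate a symbol against $e^{itS}$ over $s$ variables. If $S$ has a single nondegenerate critical point, the result is $t^{-s/2}e^{itS_{\rm crit}}$ times a symbol. If it has none, the result and its derivatives decay faster than any power. Each bound on the result depends on finitely many bounds on the original symbol. The estimates below are therefore uniform in $\epsilon\in[0,1]$, because every $(t\partial_t)^pg(\epsilon t)$ is uniformly bounded.

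### A.1 Products

*The product of two packets is a packet, provided the sum of their supports avoids $\mathbf k=0$.*

The product is a convolution in $\mathbf p$ with phases $\sigma_1|\mathbf p|+\sigma_2|\mathbf k-\mathbf p|$. At a critical point, $\mathbf p=\omega_1\mathbf n$ and $\mathbf k-\mathbf p=\omega_2\mathbf n$, with $\mathrm{sgn}\,\omega_a=\sigma_a$. Hence $\mathbf p$ lies on the axis of $\mathbf k$, and the critical value is $\omega_1+\omega_2=\pm k$.

In the $d-1$ directions transverse to $\mathbf k$, the Hessian is the identity times

$$\frac1{\omega_1}+\frac1{\omega_2}=\pm\frac{k}{\omega_1\omega_2}\ne0.$$

Near the critical set, stationary phase in these directions gives $t^{-(d-1)/2}e^{\mp ikt}$ times a symbol. The critical value does not depend on the longitudinal component of $\mathbf p$, so the remaining integral preserves this form. The region away from the critical set gives a rapidly decaying term, which we absorb in $a_+$. Together with the prefactor $t^{d-1}$, this gives (A.1).

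For a non-soft configuration, the support condition holds for any proper subset of the lines at a vertex.

### A.2 Position space

*For every $p$, a packet obeys*

$$|\phi(t,\mathbf x)|\le C_p\,\big(1+\big||\mathbf x|-t\big|\big)^{-p}.\tag{A.2}$$

For $r=|\mathbf x|\le t/2$, the phase $\mathbf k\cdot\mathbf x\mp kt$ has gradient at least $t/2$, which gives rapid decay. For $r\ge t/2$ we use

$$\int d\Omega_{\hat{\mathbf k}}\,e^{ir\mathbf k\cdot\mathbf n}a(\mathbf k)=\sum_\pm\Big(\frac{2\pi}{kr}\Big)^{\frac{d-1}2}e^{\pm i(kr-\frac{\pi(d-1)}4)}\big[a(\pm k\mathbf n)+O(1/r)\big].\tag{A.3}$$

The brackets have bounded $k$-derivatives, so integration by parts in $k$ gives (A.2).

Now set $r=t+y$ and let $t\to\infty$. Only the terms with phases $e^{\pm ik(r-t)}$ survive. For $\phi=uf$, substituting (2.2) into (A.3) gives the limit $F[f]$ of (3.4).

### A.3 Internal lines

*If $J_\ell$ is a packet, then*

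$$\phi_\ell=u\,f_\ell+t^{-1}\times(\text{a packet}).\tag{A.4}$$

Indeed, (2.4) and (3.3) give

$$\phi_\ell-uf_\ell=-\frac1{2\mathcal N^2k^{2\nu}}\int_t^\infty\frac{dt'}{t'^{d+1}}\,g_\epsilon\,\big[h^+(t)h^-(t')-h^-(t)h^+(t')\big]J_\ell(t').$$

The coefficient of $h^\pm(t)$ is a sum of integrals $\int_t^\infty dt'\,t'^{-2}e^{iskt'}a(t',\mathbf k)$, where $a$ is a symbol and $s=0$ or $s=\pm2$ respectively.

For $s=0$, rescaling $t'$ by $t$ shows that the integral is $t^{-1}$ times a symbol. For $s=\pm2$, repeated integration by parts shows that it is $t^{-2}e^{iskt}$ times a symbol. Multiplying by $h^\pm(t)$ leaves only the frequencies $e^{\pm ikt}$, which proves (A.4).

The same estimates at $t=1$ bound all $\mathbf k$-derivatives of the $t'\ge1$ part of $f_\ell$.

### A.4 Late times

If $\chi$ vanishes near zero, the range $t\le1$ causes no difficulty. Otherwise (2.6) holds, and we claim that $\phi_\ell$ and its $\mathbf k$-derivatives are $O(t^{\mathrm{Re}\,\bar\Delta_\ell})$.

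This is true for external lines. If it holds for the factors of $J_\ell$, then (2.6) gives $J_\ell=O(t^s)$ with $s>\mathrm{Re}\,\Delta_\ell$. The integrals (3.3) then converge at zero and give $\phi_\ell=O(t^{\mathrm{Re}\,\Delta_\ell})$. Since $\mathrm{Re}\,\Delta\ge\mathrm{Re}\,\bar\Delta$, the claim follows. In particular $\Phi_v\to0$ as $t\to0$, which is property 1.

### A.5 Removing the regulator

We proceed inwards from the leaves of the tree. By A.1, A.3 and A.4, every $\phi_\ell$ is a packet of the form (A.4), and every $f_\ell$ is smooth, with bounds uniform in $\epsilon$.

The integrals (3.3) have $O(t'^{-2})$ tails. Dominated convergence therefore shows that $\phi_\ell$ and $f_\ell$ tend pointwise to their values with $g=1$. The uniform bounds on all $\mathbf k$-derivatives upgrade this to convergence of those derivatives.

The whole diagram is a time integral of $t^{-d-1}$ times the pairing of two packets, namely one external field and the product of the other fields at its vertex. The integrand is $O(t^{-2})$, so the limit exists and is independent of $g$. It is bounded, uniformly in $\epsilon$, by a product of $C^p$ norms of the $f_a$. By the kernel theorem it defines a distribution in all the momenta.

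Finally, we write

$$\Phi_v=2\int d\Omega\int_{-t}^\infty dy\,\Big(1+\frac yt\Big)^d(\mathbf b\cdot\mathbf n)\prod_{\ell\ni v}\phi_\ell\big(t,(t+y)\mathbf n\big).$$

The bound (A.2) supplies an integrable majorant that is independent of $t\ge1$ and $\epsilon$. With A.4, this gives property 2. The remainders in (A.4) contribute $O(1/t)$. Replacing each $f_\ell$ by its limit makes an error that vanishes with $\epsilon$, uniformly in $t$. Dominated convergence and A.2 then give property 3.

## Appendix B. Invariance of the propagators

In momentum space, $\xi$ is a differential operator in $(t,\mathbf k)$, and it commutes with the Klein-Gordon operator. Hence $\xi(h^\pm f)$ solves the mode equation at each $\mathbf k\ne0$. At early times it contains only the frequency $e^{\mp ikt}$, so it is proportional to $h^\pm$. Comparing coefficients of $t^{\bar\Delta}$ gives

$$\xi(h^\pm f)=h^\pm\,\delta f.$$

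Since $c_\pm$ are constants, the same relation holds for $u$ and $j$.

Now let $J$ be smooth, with compact support in $t>0$, $\mathbf k\ne0$. The difference $\xi GJ-G\xi J$ solves the homogeneous equation. By (2.4) and the relation just proved, it is proportional to $u$ at large $t$ and to $j$ at small $t$. These two modes are independent, so the difference vanishes. As $\xi$ is divergence free, this is the invariance of $G$ used in section 3.2.

## Appendix C. The Fourier transform

Let $B(\mathbf k_1,\mathbf k_2)$ be $O(3)$ invariant, homogeneous of degree $-3$ on $\mathbb R^6$, and square integrable on $S^5$. The function (5.1) has these properties. We show that

$$\int d^3k_1\,d^3k_2\;e^{i\mathbf k_1\cdot\mathbf y_1+i\mathbf k_2\cdot\mathbf y_2}\,B(\mathbf k_1,\mathbf k_2)=(2\pi)^3B(\mathbf y_2,-\mathbf y_1).\tag{C.1}$$

Expand $B$ in spherical harmonics on $S^5$. The expansion converges in $L^2(S^5)$, and hence as a tempered distribution. On functions of degree $-3$ in $\mathbb R^6$, the Fourier transform multiplies a harmonic of degree $q$ by $(2\pi)^3i^q$ [16, Ch. IV, Theorem 4.1].

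The $O(3)$ invariant polynomials are generated by $\mathbf k_1^2+\mathbf k_2^2$, $\zeta=(\mathbf k_1+i\mathbf k_2)^2$ and $\bar\zeta$. An invariant harmonic of degree $q$ is thus the harmonic projection of a combination of monomials $\zeta^s\bar\zeta^{s'}$ with $2(s+s')=q$.

The rotation $(\mathbf k_1,\mathbf k_2)\to(\mathbf k_2,-\mathbf k_1)$ commutes with this projection and sends $\zeta\to-\zeta$. It therefore also multiplies the harmonic by $i^q$, which proves (C.1). Setting $\mathbf y_1=\mathbf x_{13}$ and $\mathbf y_2=\mathbf x_{23}$ gives the rule used in section 5.

## References

[1] J. Maldacena and G. Pimentel, arXiv:1104.2846.

[2] E. Mottola, Phys. Rev. D 31 (1985) 754.

[3] B. Allen, Phys. Rev. D 32 (1985) 3136.

[4] T. Banks and L. Mannelli, hep-th/0209113; M. Einhorn and F. Larsen, hep-th/0209159; H. Collins, R. Holman and M. Martin, hep-th/0306028.

[5] S. Jain, N. Kundu, S. Kundu, A. Mehta and S. K. Sake, *A CFT interpretation of cosmological correlation functions in α-vacua in de-Sitter space*, arXiv:2206.08395.

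[6] A. Bzowski, P. McFadden and K. Skenderis, arXiv:1304.7760.

[7] A. Shukla, S. P. Trivedi and V. Vishal, arXiv:1607.08636.

[8] A. Ansari, P. Banerjee, P. Dhivakar, S. Jain and N. Kundu, arXiv:2403.10513.

[9] D. Ghosh, E. Pajer and F. Ullah, arXiv:2407.06258.

[10] A. J. Chopping, C. Sleight and M. Taronna, arXiv:2407.16652.

[11] N. Miller, arXiv:2503.13701.

[12] T. Bargheer, N. Beisert, W. Galleas, F. Loebbert and T. McLoughlin, arXiv:0905.3738.

[13] D. Chicherin and E. Sokatchev, arXiv:1709.03511.

[14] L. Hörmander, *The Analysis of Linear Partial Differential Operators I*, Springer, §§2.3, 7.7, 8.2 and 8.3.

[15] C. D. Sogge, *Fourier Integrals in Classical Analysis*, Cambridge University Press, §1.1.

[16] E. M. Stein and G. Weiss, *Introduction to Fourier Analysis on Euclidean Spaces*, Princeton University Press.
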